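\documentclass{amsart}
\usepackage{amssymb}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cF}{{\mathcal F}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\ve}{{\varepsilon}}
\newcommand{\al}{{\alpha}}
\newcommand{\la}{{\lambda}}
\newcommand{\La}{{\Lambda}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bn}{{\mathbf n}}

\begin{document}
\title[Poissonian spacings]{Poissonian spacings for sequences\\
of intermediate growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
Rudnick and Zaharescu showed that if $a_n$ is lacunary then for almost all
$\al$ the spacings of $\al a_n$ modulo one are exponentially distributed. We
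obtain the same conclusion for all sufficiently regular sequences which grow
faster than every power of $n$, among them $e^{n^\beta}$, $n^{\log\log n}$ and
the partition function. For Poissonian correlations of a given order $k$ it is
enough to grow faster than one power of $n$, which depends only on $k$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

Local statistics of a sequence $\al a_n\bmod 1$ describe the position of its
first $N$ terms on the circle at the scale $1/N$ of their mean spacing. For
independent uniformly distributed points these statistics are Poissonian and,
in particular, the proportion of spacings between neighbours which exceed $t/N$
tends to $e^{-t}$. The search for arithmetic sequences with the same behaviour
was motivated by spectra of integrable quantum systems. Rudnick and Sarnak
\cite{RS} proved that $\al n^d$, $d\geq2$, has Poissonian pair correlation for
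almost all $\al$, and all other local statistics of this sequence are expected
to be Poissonian too (see \cite{RS} and \cite{RSZ}). The result on pair
correlation has since been extended to wide classes of integer and real
sequences (see \cite{ALL} and \cite{AEM}).

In order to find the distribution of spacings one needs correlations of all
orders $k$, that is, the limits of
\begin{equation}\label{1.1}
\frac1N\#\Big\{\text{distinct }n_1,\dots,n_k\leq N:\
\big(\al(a_{n_i}-a_{n_k})\big)_{i<k}\in\frac1NQ+\bbZ^{k-1}\Big\}
\end{equation}
for boxes $Q\subset\bbR^{k-1}$, and here much less is known. Rudnick and
Zaharescu \cite{RZ} proved that all these limits are Poissonian for almost all
$\al$ when $a_n$ is a lacunary sequence of integers, i.e.\ when
$\liminf a_{n+1}/a_n>1$. Chaubey and Yesha \cite{CY} extended this to real
lacunary sequences. At the opposite end, Lutsko and Technau \cite{LT} treated
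the slowly growing sequences $\al(\log n)^A$, $A>1$. For powers of $n$ only
finitely many orders have been accessible. Technau and Yesha \cite{TY} dealt
with $n^\theta$ for almost all exponents $\theta$ which are large in terms of
$k$. We understand that $\al n^d$, with an integer $d$ large in terms of $k$,
was treated recently by Lutsko, Rome and Technau \cite{LRT} using the
determinant method, and we claim no novelty for that case. For smooth sequences
lying between the powers and the lacunary ones, such as $e^{\sqrt n}$,
$n^{\log n}$ or the partition function, the distribution of spacings has, as far
as we know, remained undetermined.

Here we determine it throughout this intermediate range. Namely, we consider
real sequences of the form
\begin{equation}\label{1.2}
a_n=f(b_n)\big(1+O(n^{-\theta})\big),
\end{equation}
where $b_n$ is an arbitrary increasing sequence of integers of polynomial growth
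and $f$ is definable in an o-minimal structure. For example, $f$ may be any
function built from algebraic operations, $\exp$ and $\log$. We show that the
$k$-point correlation of $\al a_n$ is Poissonian for almost all $\al$ provided
$f(x)\geq x^\theta$, where the threshold $\theta$ does not depend on $f$. Thus
the spacings of $\al f(b_n)$ are exponentially distributed as soon as $f$ is
superpolynomial, no matter how slowly it overtakes the powers of $x$.

As in \cite{RZ}, the problem reduces to counting near solutions of
$\sum m_ia_{n_i}=0$ with integer coefficients of size about $N$. In the lacunary
case one removes the largest term at each step, since only $O(\log N)$ terms lie
within a power of $N$ of it. For $n^{\log n}$ a positive proportion of all terms
do, and this method is lost. We classify the index vectors by the rank and the
height of their lattice of relations, and we show that $f$ takes very few values
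near any rational generalized arithmetic progression. For the latter we use the
determinant method of Bombieri and Pila \cite{BP} and the induction over
semialgebraic sets of Pila and Wilkie \cite{PW}. Points near, rather than on, a
definable set were counted in this way by Habegger \cite{Ha} in polynomially
bounded structures. Our functions are not polynomially bounded and our exponents
must not depend on $f$, so we prove the version that we need.

\section{Preliminaries and main results}\label{sec2}

Let $a_n$, $n\geq1$, and $\al$ be real numbers and let $k\geq2$. For a bounded
Borel function $F$ on $\bbR^{k-1}$ with compact support put
$F_N(y)=\sum_{l\in\bbZ^{k-1}}F(N(y+l))$ and
\begin{equation}\label{2.1}
R_k(F,N)=\frac1N\sum F_N\big(\al(a_{n_1}-a_{n_k}),\dots,
\al(a_{n_{k-1}}-a_{n_k})\big),
\end{equation}
where the sum is over all $k$-tuples of distinct indices from $\{1,\dots,N\}$.
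We regard $R_k(\cdot,N)$ as a measure on $\bbR^{k-1}$. Its value on a box $Q$ is
(\ref{1.1}) when $N$ is large. The $k$-point correlation is called Poissonian if
these measures converge vaguely to the Lebesgue measure or, equivalently, if
$R_k(Q,N)\to\operatorname{vol}Q$ for every bounded box $Q$. The points
$\al a_1,\dots,\al a_N$ cut the circle $\bbR/\bbZ$ into $N$ arcs, some of which
may have zero length. We denote by $G_N(t)$ the proportion of these arcs which
are longer than $t/N$.

The word ``definable'' will refer to a fixed o-minimal expansion of the real
field, with real parameters allowed. A definable family is the family of fibres
of a definable set. By Wilkie's theorem \cite{Wi} the real field with the
exponential function is o-minimal, and this structure suffices for all examples
below. We use the following standard facts (see \cite{Dr}).

\begin{itemize}
\item[(O1)] In a definable family of subsets of $\bbR$ each member is a union of
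boundedly many points and intervals. In a definable family of functions of one
variable each member is monotone on each of boundedly many pieces of its domain.
\item[(O2)] The boundary of a definable subset of $\bbR^l$ has dimension less
than $l$. For each $r$, a definable function on an open subset of $\bbR^l$ is of
class $C^r$ outside a set of dimension less than $l$.
\item[(O3)] Germs at $+\infty$ of definable functions form a field which is
closed under differentiation. Each of them is eventually monotone, and so it has
a finite or infinite limit.
\end{itemize}

Denote by $\cF_\theta$ the class of definable functions $f$, given for large
$x$, such that for some $C>0$ and all large $x$,
\begin{equation}\label{2.2}
x^\theta\leq f(x)\leq e^{Cx}.
\end{equation}
Nothing essential is lost by the upper bound, since a definable function which
violates it generates a lacunary sequence. Our condition on $a_n$ involves two
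parameters $\theta\geq2$ and $\kappa\geq1$.

\begin{assumption}\label{ass2.1}
There exist $f\in\cF_\theta$, integers $1\leq b_1<b_2<\cdots$ and $C>0$ such that
for all large $n$,
\begin{equation}\label{2.3}
b_n\leq n^\kappa\quad\text{and}\quad|a_n-f(b_n)|\leq Cn^{-\theta}f(b_n).
\end{equation}
\end{assumption}

The dilation $\al$ will be distributed according to a probability measure $\mu$
on $\bbR$ such that for some $\sigma,C>0$ and all $t\neq0$,
\begin{equation}\label{2.4}
|\hat\mu(t)|=\Big|\int e^{-2\pi it\al}\,d\mu(\al)\Big|\leq C|t|^{-\sigma}.
\end{equation}
The Lebesgue measure on any unit interval satisfies (\ref{2.4}) with $\sigma=1$.
Hence the following results hold, in particular, for Lebesgue almost all real
$\al$.

\begin{theorem}\label{thm2.2}
For any $k\geq2$, $\kappa\geq1$ and $\sigma>0$ there is
$\theta=\theta(k,\kappa,\sigma)$ with the following property. Let $a_n$ satisfy
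Assumption \ref{ass2.1} with these $\theta$ and $\kappa$, and let $\mu$ satisfy
(\ref{2.4}). Then for $\mu$-almost all $\al$ the correlations of $\al a_n$ of
orders $2,\dots,k$ are Poissonian and
\begin{equation}\label{2.5}
\limsup_{N\to\infty}|G_N(t)-e^{-t}|\leq\frac{t^{k-1}}{(k-1)!}
\quad\text{for all }t>0.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm2.3}
Suppose that $a_n$ satisfies Assumption \ref{ass2.1} for some $\kappa$ and every
$\theta$, where $f$ may depend on $\theta$. Let $\mu$ satisfy (\ref{2.4}). Then
for $\mu$-almost all $\al$ the correlations of $\al a_n$ of all orders are
Poissonian and
\begin{equation}\label{2.6}
\lim_{N\to\infty}G_N(t)=e^{-t}\quad\text{for all }t>0.
\end{equation}
\end{theorem}

Let us indicate which sequences are covered. Theorem \ref{thm2.3} applies to
\[
e^{n^\beta}\ (0<\beta<1),\qquad e^{(\log n)^A}\ (A>1),\qquad n^{\log\log n}
\]
and to their integer parts. It applies to the partition function $p(n)$, since
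by the Hardy--Ramanujan formula \cite{HR}, for some $c>0$,
\[
p(n)=f(n)\big(1+O(e^{-c\sqrt n})\big)\quad\text{where}\quad
f(x)=\frac1{2\pi\sqrt2}\,\frac d{dx}\,
\frac{\exp\big(\pi\sqrt{\tfrac23(x-\tfrac1{24})}\big)}{\sqrt{x-\tfrac1{24}}}.
\]
In each of these examples $n$ can be restricted to the primes, to the squares or
to any other set of polynomial growth. Theorem \ref{thm2.2} applies to $n^c$ and
$[n^c]$ for every real $c\geq\theta$, to every real polynomial of degree greater
than $\theta$, and to the same functions along primes. Finally, Kaufman
\cite{Ka} constructed measures satisfying (\ref{2.4}) on the set of badly
approximable numbers. So the conclusion of Theorem \ref{thm2.3} holds also for
uncountably many badly approximable $\al$.

The proof goes as follows. In Section \ref{sec3} we cover the integer points of a
definable set by few semialgebraic cells, each of which meets the set in a piece
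that is not too thin. In Section \ref{sec4} a Wronskian estimate shows that $f$
and $f'$ cannot be close to a semialgebraic function on such a piece, and this
yields two bounds for approximate linear relations among the values of $f$.
These are combined in Section \ref{sec5} into a power saving for the variance of
(\ref{2.1}), from which both theorems are derived in Section \ref{sec6}.

Constants implied by $\ll$ and $O(\cdot)$ may depend on the function $f$, on the
definable family under consideration and on the other fixed data, and so may the
meaning of ``large''. They never depend on $T$, on $N$ or on the member of a
family. It is important that the exponents and degrees $\la,\La,D$ below depend
only on the numbers indicated in each statement.

\begin{remark}\label{rem2.4}
Growth alone does not suffice. An integer sequence of arbitrarily fast growth can
have consecutive terms $a_{N+1},\dots,a_{2N}$ for infinitely many $N$. Its
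additive energy is then of maximal order, and by Bourgain's appendix to
\cite{ALL} even its pair correlation fails to be Poissonian for a set of $\al$ of
positive measure. We stress also that our threshold $\theta(k,\kappa,\sigma)$ is
very large and grows with $k$. Thus for a fixed power $n^d$ we obtain only the
approximation (\ref{2.5}), and the exact law (\ref{2.6}) remains open.
\end{remark}

\section{Cells and determinant estimates}\label{sec3}

Our starting point is the parametrization theorem of Pila and Wilkie
(\cite{PW}, Theorem 2.3 and Corollary 5.2), which we state after an affine change
of variables.

\begin{proposition}\label{prop3.1}
Given $r\geq1$ and a definable family of subsets of $[-1,1]^l$ of dimension less
than $l$, there is $C>0$ such that each member of the family is the union of the
images of at most $C$ maps $(0,1)^{l-1}\to\bbR^l$ of class $C^r$ whose partial
derivatives of order at most $r$ are bounded by $C$.
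\end{proposition}

By a cube we mean a closed cube with sides parallel to the axes.

\begin{lemma}\label{lem3.2}
For any $l\geq1$ and $0<\ve\leq1$ there are $D,\la\geq1$, depending only on $l$
and $\ve$, such that the following holds for every definable family of subsets of
$\bbR^l$ and all large $T$. If a member $Y\subset[-T,T]^l$ of the family contains
no cube of side $T^{-\la}$, then $Y\cap\bbZ^l$ is covered by the zero sets of
$O(T^\ve)$ nonzero real polynomials of degree at most $D$.
\end{lemma}

\begin{proof}
Let $r=\lceil3lD/\ve\rceil$ and let $\nu=\binom{D+l}{l}$ be the number of
monomials of degree at most $D$ in $l$ variables. Since $\nu\geq D^l/l!$, we can
fix $D$ so large that $\nu\geq2r^{l-1}$. Put $\la=r$ and $\delta=T^{-\ve/l}$.

The cube of side $T^{-\la}$ centred at a point $y\in Y$ is not contained in $Y$,
and so it meets the boundary $\partial Y$. By (O2), Proposition \ref{prop3.1}
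applies to the sets $T^{-1}\partial Y$. Split the domain of each of the resulting
maps $\varphi$ into $O(\delta^{-(l-1)})=O(T^\ve)$ boxes with sides at most
$\delta$. To each $y\in Y\cap\bbZ^l$ we can then assign a map $\varphi$, a box and
a point $t$ of this box such that
\begin{equation}\label{3.1}
|y/T-\varphi(t)|\ll T^{-\la}\leq\delta^r.
\end{equation}

Take points $y_1,\dots,y_\nu$ assigned to the same map and the same box, with
parameters $t_1,\dots,t_\nu$. Consider the $\nu\times\nu$ matrix with entries
$(y_j/T)^\beta$, where $\beta$ runs over the multi-indices with $|\beta|\leq D$.
By (\ref{3.1}) and Taylor's formula,
\[
(y_j/T)^\beta=p_\beta(t_j)+O(\delta^r),
\]
where $p_\beta$ is a polynomial of degree less than $r$ in $l-1$ variables. Such
polynomials form a space of dimension at most $r^{l-1}\leq\nu/2$. Hence our matrix
is the sum of a bounded matrix of rank at most $\nu/2$ and a matrix with entries
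$O(\delta^r)$. By multilinearity its determinant is
\[
O(\delta^{r\nu/2})=O(T^{-3D\nu/2}).
\]
On the other hand, this determinant is either zero or at least $T^{-D\nu}$ in
absolute value, since the $y_j$ are integer points. So it vanishes for large $T$.
Thus the vectors $(y^\beta)_{|\beta|\leq D}$ of all points $y$ assigned to one map
and one box span a proper subspace of $\bbR^\nu$. This means that these points are
zeros of one nonzero polynomial of degree at most $D$.
\end{proof}

We say that a semialgebraic set has complexity at most $D$ if it is given by a
Boolean combination of sign conditions on at most $D$ real polynomials of degree
at most $D$. No restriction is put on their coefficients. The complexity of a
function is that of its graph. Subsets of $\bbR^\ell$ of complexity at most $D$
form a definable family. By the Tarski--Seidenberg theorem, intersections,
projections, sections, rational operations and partial derivatives lead to sets
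and functions whose complexity is bounded in terms of $D$ and $\ell$.

Every set of complexity at most $D$ is a union of cells whose number and
complexity are bounded in terms of $D$ and $\ell$ (see \cite{BCR}, Ch.~2 and
\cite{Dr}, Ch.~3). Recall that on a cell $K\subset\bbR^\ell$ each coordinate is
either free, i.e.\ it ranges over an open interval depending on the preceding
coordinates, or it is a continuous semialgebraic function of the preceding
coordinates. The projection $\pi_K$ onto the free coordinates maps $K$ bijectively
onto an open subset of $\bbR^{\dim K}$.

\begin{proposition}\label{prop3.3}
For any $\ell\geq1$ and $0<\ve\leq1$ there are $D,\la\geq1$, depending only on
$\ell$ and $\ve$, such that the following holds for every definable family of
subsets of $\bbR^\ell$ and all large $T$. If $X\subset[-T,T]^\ell$ is a member of
the family, then $X\cap\bbZ^\ell$ is covered by $O(T^\ve)$ semialgebraic cells $K$
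of complexity at most $D$, each of which is either a point or satisfies
\begin{equation}\label{3.2}
\pi_K(K\cap X)\ \text{contains a cube of side }T^{-\la}.
\end{equation}
\end{proposition}

\begin{proof}
Let $D_0$ and $\la$ be the largest of the numbers provided by Lemma \ref{lem3.2}
for the dimensions $l\leq\ell$ and the exponent $\ve/\ell$. Start with the single
cell $\bbR^\ell$.

Suppose that a cell $K$ of the current cover has positive dimension and violates
(\ref{3.2}). As long as the complexity of $K$ is bounded, the set $\pi_K(K\cap X)$
belongs to a fixed definable family. So by Lemma \ref{lem3.2} the integer points of
$K\cap X$ lie in $O(T^{\ve/\ell})$ sets $K\cap\{P\circ\pi_K=0\}$, with nonzero
polynomials $P$ of degree at most $D_0$. These sets have dimension less than
$\dim K$. We decompose them into cells and replace $K$ by the cells so obtained.

After $\ell$ rounds of such replacements all cells have the required property.
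Each round multiplies their number by $O(T^{\ve/\ell})$, and their complexity stays
bounded in terms of $\ell$ and $D_0$ alone.
\end{proof}

\section{Approximate linear relations}\label{sec4}

Let $f\in\cF_\theta$ with $\theta\geq2$. By (O3), the function $f(x)/x$ eventually
increases and $f'/f$ has a limit, which is finite by (\ref{2.2}). Hence there is
$x_0\geq1$ such that
\begin{equation}\label{4.1}
f(x)/x\leq f'(x)\ll f(x)\quad\text{for }x\geq x_0.
\end{equation}
In particular, $f'\in\cF_{\theta-1}$, and $f$ changes by a bounded factor on
intervals of length one. Moreover,
\begin{equation}\label{4.2}
f(x')-f(x)\geq f(x')/T\quad\text{for all integers }x_0\leq x<x'\leq T.
\end{equation}
Below we increase $x_0$ when necessary, but it will never depend on $T$.

\begin{lemma}\label{lem4.1}
For any integer $D\geq1$ and any $\la\geq1$ there is $\La_0=\La_0(D,\la)$ such that
the following holds for each $f\in\cF_{\La_0}$, a suitable $x_0$ and all large $T$.
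If $J\subset[x_0,T]$ is a closed interval of length $T^{-\la}$, then no
semialgebraic function $\phi$ of complexity at most $D$ satisfies
\begin{equation}\label{4.3}
|\phi(x)-f(x)|\leq T^{-\La_0}f(x)\quad\text{for all }x\in J.
\end{equation}
\end{lemma}

\begin{proof}
We begin with a lower bound for Wronskians. Let $u_1,\dots,u_\nu$ be positive
definable functions such that $u_{a+1}/u_a\geq x$ for $a<\nu$ and large $x$. We
claim that for large $x$,
\begin{equation}\label{4.4}
W(u_1,\dots,u_\nu)\gg x^{-\nu(\nu-1)/2}\,u_1\cdots u_\nu.
\end{equation}
This is clear for $\nu=1$. For $\nu>1$ put $v_a=u_a/u_1$, $a\geq2$. The functions
$v_a/\sqrt x$ and $v_{a+1}/v_a$ tend to infinity, and so they eventually increase.
It follows that
\[
v_a'\geq\frac{v_a}{2x}>0\quad\text{and}\quad
\frac{v_{a+1}'}{v_a'}\geq\frac{v_{a+1}}{v_a}\geq x.
\]
Now (\ref{4.4}) follows by induction from the identity
$W(u_1,\dots,u_\nu)=u_1^\nu\,W(v_2',\dots,v_\nu')$.

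Set $\nu=(D^2+1)^2$ and $\La_0=\nu(\la+\nu^2)$. Let $u_1,\dots,u_\nu$ be the
functions $x^if(x)^j$, $0\leq i,j\leq D^2$, ordered first by $j$ and then by $i$.
Since $f(x)\geq x^{D^2+1}$, the bound (\ref{4.4}) applies to them. By (\ref{4.1})
the functions $u_a'/u_a$ are bounded. By (O3) the derivative of a bounded definable
function tends to zero at infinity, and so, by induction, $u_a^{(l)}/u_a$ is bounded
for each $l$ and large $x$. Consequently the matrix
\[
\cW(x)=\big(u_a^{(l)}(x)/u_a(x)\big)_{0\leq l<\nu,\ 1\leq a\leq\nu}
\]
has bounded entries, and by (\ref{4.4}),
\begin{equation}\label{4.5}
\|\cW(x)^{-1}\|\ll T^{\nu^2}\quad\text{for }x_0\leq x\leq T.
\end{equation}

Suppose that (\ref{4.3}) holds. The graph of $\phi$ has empty interior, so the
product $P$ of the nonzero polynomials which define it vanishes on it. The degree
of $P$ is at most $D^2$. Write
\[
h(x)=P(x,f(x))=\sum_ap_au_a(x),
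\]
let $\xi$ be the left end of $J$, and normalize $P$ by $\max_a|p_a|u_a(\xi)=1$.
Then $p_au_a^{(l)}=O(1)$ on $J$ for $l\leq\nu$. Since $P(x,\phi(x))=0$, it follows
from (\ref{4.3}) that $h=O(T^{-\La_0})$ on $J$.

Put $\delta=T^{-\la-\nu^2}$, so that $\delta^\nu=T^{-\La_0}$. The Taylor polynomial
of $h$ at $\xi$ of degree $\nu-1$ is $O(\delta^\nu)$ on $[\xi,\xi+\delta]$. After
rescaling this interval to $[0,1]$, the equivalence of norms on the space of such
polynomials gives
\[
h^{(l)}(\xi)\ll\delta^{\nu-l}\leq\delta\quad\text{for }0\leq l<\nu.
\]
But the vector $(h^{(l)}(\xi))_{l<\nu}$ is the image under $\cW(\xi)$ of the vector
$(p_au_a(\xi))_a$. Hence (\ref{4.5}) yields $1\ll T^{\nu^2}\delta=T^{-\la}$, which
is false for large $T$.
\end{proof}

The next statement says that $f$ takes few values near a rational generalized
arithmetic progression of bounded rank and polynomial size, whatever its generators
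may be.

\begin{proposition}\label{prop4.2}
For any $s\geq1$ and $0<\ve\leq1$ there is $\La=\La(s,\ve)$ such that the following
holds for each $f\in\cF_\La$, a suitable $x_0$ and all large $T$. For any real
$c_1,\dots,c_s$ there are only $O(T^\ve)$ integers $x\in[x_0,T]$ for which the
inequality
\begin{equation}\label{4.6}
|w_0f(x)+w_1c_1+\dots+w_sc_s|\leq T^{-\La}f(x)
\end{equation}
has a solution in integers $w_0,\dots,w_s\in[-T,T]$ with $w_0\neq0$.
\end{proposition}

\begin{proof}
Let $X$ be the set of real points $(x,w_0,\dots,w_s)\in[-T,T]^{s+2}$ which satisfy
$x\geq x_0$, $|w_0|\geq1$ and (\ref{4.6}). It belongs to a definable family with the
parameters $T$, $T^{-\La}$ and $c_1,\dots,c_s$. Cover its integer points by cells as
in Proposition \ref{prop3.3}. The numbers $D$ and $\la$ given there depend only on
$s$ and $\ve$, and not on $\La$ or $f$.

Suppose that $x$ is a free coordinate of one of these cells $K$. Fix the other free
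coordinates inside the cube from (\ref{3.2}). Then $w_0,\dots,w_s$ become
semialgebraic functions of $x$ on an interval $J\subset[x_0,T]$ of length $T^{-\la}$,
and the corresponding curve lies in $X$. The function
\[
\phi=-(w_1c_1+\dots+w_sc_s)/w_0
\]
has complexity at most some $D'=D'(s,\ve)$, and $|\phi-f|\leq T^{-\La}f$ on $J$. If we
take $\La=\La_0(D',\la)$, this contradicts Lemma \ref{lem4.1}.

Hence the first coordinate $x$ is not free on any of the $O(T^\ve)$ cells, and so it
is constant on each of them.
\end{proof}

For a fixed relation which involves three values of $f$ we can save one more
variable.

\begin{proposition}\label{prop4.3}
For any $0<\ve\leq1$ there is $\La=\La(\ve)$ such that the following holds for each
$f\in\cF_\La$, a suitable $x_0$ and all large $T$. Let $S$ be a set of integers in
$[x_0,T]$, let $c\in\bbR$ and let $1\leq|A_i|\leq T$ for $i=1,2,3$. Then the number of
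triples $(x,y,z)\in S^3$ such that
\begin{equation}\label{4.7}
|A_1f(x)+A_2f(y)+A_3f(z)-c|\leq T^{-\La}\min\big(f(x),f(y),f(z)\big)
\end{equation}
is $O(T^\ve|S|)$.
\end{proposition}

\begin{proof}
We will have $\La\geq2$, so by (\ref{4.2}) there is at most one integer solution $z$
for given $x$ and $y$. Apply Proposition \ref{prop3.3} to the set $X$ of real
solutions of (\ref{4.7}) in $[x_0,T]^3$. A cell on which $x$ or $y$ is not free
contains points over at most $|S|$ pairs $(x,y)\in S^2$. It suffices, therefore, to
exclude the cells on which both $x$ and $y$ are free.

For such a cell (\ref{3.2}) provides a square $Q$ of side $T^{-\la}$ and a
semialgebraic function $g$ on $Q$ whose graph lies in $X$. If $z$ is also free, we
take $g$ to be constant. The complexity of $g$ is bounded in terms of $\ve$. Let $m$
be the minimum of $\min(f(x),f(y))$ over $Q$ and put
\[
E(x,y)=A_1f(x)+A_2f(y)+A_3f(g(x,y))-c.
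\]
By (\ref{4.1}) and (\ref{4.7}) we have $E\ll T^{-\La}m$ on $Q$.

The function $E$ belongs to a fixed definable family. By (O1) it has $O(1)$ intervals
of monotonicity on each horizontal or vertical segment. By (O2) the partial
derivatives of $g$ and $E$ exist almost everywhere. Thus
\[
\iint_Q\big(|E_x|+|E_y|\big)\,dx\,dy\ll T^{-\la-\La}m.
\]
Hence there is $C_1=O(1)$ such that on at least half of $Q$, in area, both partial
derivatives of $g$ exist and
\begin{equation}\label{4.8}
|E_x|+|E_y|\leq C_1T^{\la-\La}m.
\end{equation}
Fix $y$ for which this holds on a set of $x$'s of measure at least $T^{-\la}/2$. By
(O1), for large $T$ this set contains a closed interval $J$ of length $T^{-\la-1}$.

By (\ref{4.1}), both $|A_1f'(x)|$ and $|A_2f'(y)|$ are at least $m/T$. So (\ref{4.8})
implies that for $x\in J$,
\begin{align*}
A_3f'(g)g_x&=-A_1f'(x)\big(1+O(T^{\la+1-\La})\big),\\
A_3f'(g)g_y&=-A_2f'(y)\big(1+O(T^{\la+1-\La})\big).
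\end{align*}
Dividing these relations we eliminate $f'(g)$ and obtain
\[
\phi(x):=\frac{A_2f'(y)}{A_1}\cdot\frac{g_x(x,y)}{g_y(x,y)}
=f'(x)\big(1+O(T^{\la+1-\La})\big),\quad x\in J.
\]
Since $y$ is fixed, $\phi$ is semialgebraic of complexity at most some $D'=D'(\ve)$.
Take $\La=\La_0(D',\la+1)+\la+2$. Then the last display contradicts Lemma
\ref{lem4.1} applied to $f'\in\cF_{\La-1}$.
\end{proof}

Observe that both propositions remain true when $\La$ is increased.

\section{Variance estimates}\label{sec5}

Fix $k\geq2$, $\kappa\geq1$ and $\sigma>0$, and set
\begin{equation}\label{5.1}
s=2k,\quad\gamma=2^{-s-1},\quad\ve=\frac\gamma{4s},\quad B=\frac{4k}\sigma,\quad
\tau=\kappa+B+2s+1.
\end{equation}
Choose $\La\geq2$ so that Propositions \ref{prop4.2} and \ref{prop4.3} hold with this
$s$ and with $\ve/\tau$ in place of $\ve$. Let Assumption \ref{ass2.1} hold with
\begin{equation}\label{5.2}
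\theta\geq2k\tau(\La+6)+1.
\end{equation}
Note that the right hand side depends only on $k,\kappa$ and $\sigma$. For large $N$
we put
\[
M=N^{1+\ve},\qquad T=N^\tau,\qquad I_N=\{n\in\bbZ:\ N^{1/(2k)}<n\leq N\}.
\]
By (\ref{2.2}), (\ref{2.3}) and (\ref{5.2}), for all $n\in I_N$ we have
$x_0\leq b_n\leq T$ and
\begin{equation}\label{5.3}
f(b_n)\geq T^{\La+6},\qquad|a_n-f(b_n)|\leq T^{-\La-6}f(b_n).
\end{equation}
Together with (\ref{4.2}) this gives
\begin{equation}\label{5.4}
a_{n'}-a_n\geq\frac{f(b_{n'})}{2T}>2T\quad\text{for }n<n'\text{ in }I_N.
\end{equation}
We first transfer the results of Section \ref{sec4} from $f(b_n)$ to $a_n$.

\begin{lemma}\label{lem5.1}
(i) For any real $c_1,\dots,c_s$ there are only $O(N^\ve)$ indices $n\in I_N$ such
that $|w_0a_n+w_1c_1+\dots+w_sc_s|\leq T$ for some integers
$w_0,\dots,w_s\in[-T,T]$ with $w_0\neq0$.

(ii) For any real $c$ and any nonzero integers $A_1,A_2,A_3\in[-T,T]$ there are only
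$O(N^{1+\ve})$ triples $(n_1,n_2,n_3)\in I_N^3$ such that
\begin{equation}\label{5.5}
|A_1a_{n_1}+A_2a_{n_2}+A_3a_{n_3}-c|\leq T.
\end{equation}
\end{lemma}

\begin{proof}
(i) By (\ref{5.3}) the stated inequality implies (\ref{4.6}) with $x=b_n$, so
Proposition \ref{prop4.2} applies.

(ii) By symmetry it suffices to count the triples with $n_1\geq n_2\geq n_3$. Write
$f_i=f(b_{n_i})$. If $f_3\geq T^{-4}f_1$, then by (\ref{5.3}) and (\ref{5.5}),
\[
|A_1f_1+A_2f_2+A_3f_3-c|\leq T+3T^{-\La-5}f_1\leq T^{-\La}f_3.
\]
By Proposition \ref{prop4.3} with $S=\{b_n:\ n\in I_N\}$ there are $O(N^{1+\ve})$ such
triples. If $f_3<T^{-4}f_1$, then
\[
|A_1a_{n_1}+A_2a_{n_2}-c|\leq T+2Tf_3\leq3T^{-3}f_1.
\]
By the first inequality in (\ref{5.4}), for a given $n_2$ this can hold for at most one
$n_1$. By the second one, (\ref{5.5}) then determines $n_3$. So there are at most $N$
triples of this kind.
\end{proof}

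Call $\bn=(n_1,\dots,n_s)\in I_N^s$ admissible if $n_1,\dots,n_k$ are distinct and
$n_{k+1},\dots,n_s$ are distinct, and write $a_\bn=(a_{n_1},\dots,a_{n_s})$. By a
relation for $\bn$ we mean a nonzero vector $m\in\bbZ^s\cap[-M,M]^s$ such that
\begin{equation}\label{5.6}
\sum_{i\leq k}m_i=\sum_{i>k}m_i=0\quad\text{and}\quad|m\cdot a_\bn|\leq N^B.
\end{equation}

\begin{proposition}\label{prop5.2}
The number of pairs $(\bn,m)$, where $\bn$ is admissible and $m$ is a relation for
$\bn$, is $O(N^{s-\gamma/2})$.
\end{proposition}

\begin{proof}
Let $U=U(\bn)\subset\bbR^s$ be the linear span of the relations for $\bn$. We may fix
its dimension $\rho\geq1$. Denote by $H=H(U)$ the covolume of the lattice
$U\cap\bbZ^s$ in $U$. This lattice contains $\rho$ independent vectors of length
$O(M)$, so its Voronoi cell has diameter $O(M)$. Comparing volumes we see that $\bn$
has
\begin{equation}\label{5.7}
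O(M^\rho/H)
\end{equation}
relations.

For each $U$ choose a set $J=J(U)$ of $\rho$ coordinates onto which $U$ projects
isomorphically. For $j\in J$ let $w^{(j)}$ be the primitive integer vector in $U$
whose $j$-th coordinate is positive and whose other coordinates in $J$ vanish. It
depends only on $U$ and $j$. By Cramer's rule, a nonzero integer multiple of $w^{(j)}$
is an integer combination of $\rho$ independent relations with coefficients
$O(M^{\rho-1})$. Hence, by (\ref{5.1}) and (\ref{5.6}), for large $N$,
\begin{equation}\label{5.8}
\max_i|w^{(j)}_i|\leq T\quad\text{and}\quad|w^{(j)}\cdot a_\bn|\leq T
\quad\text{for all }j\in J.
\end{equation}

Consider first the vectors $\bn$ with $H>N^\gamma$. Fix $J$ and the indices $n_i$,
$i\notin J$. By (\ref{5.8}) and Lemma \ref{lem5.1}(i), applied with the numbers
$a_{n_i}$, $i\notin J$, in the role of the $c$'s, each $n_j$ with $j\in J$ can take
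only $O(N^\ve)$ values. So there are $O(N^{s-\rho+\rho\ve})$ such vectors $\bn$, and by
(\ref{5.7}) they give rise to
\[
O\big(N^{s-\rho+\rho\ve}M^\rho N^{-\gamma}\big)=O(N^{s+2s\ve-\gamma})
=O(N^{s-\gamma/2})
\]
pairs.

Now let $H\leq N^\gamma$. The subspace $U$ is determined by the exterior product of a
basis of $U\cap\bbZ^s$, which is an integer vector of length $H$ with at most $2^s$
coordinates. So there are $O(N^{2^s\gamma})=O(N^{1/2})$ possibilities for $U$. Fix one
of them and take any $j\in J$.

We claim that $w^{(j)}$ has at least three nonzero coordinates. Indeed, like all
vectors of $U$, it satisfies both equalities in (\ref{5.6}). If it had at most two
nonzero coordinates, these would be $1$ and $-1$, and they would lie in the same half
of $\{1,\dots,s\}$. Since $\bn$ is admissible, (\ref{5.8}) would then contradict
(\ref{5.4}).

Let $i,i'\notin J$ be two further nonzero coordinates of $w^{(j)}$. Fix the $s-\rho-2$
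indices whose positions lie outside $J\cup\{i,i'\}$. By (\ref{5.8}) and Lemma
\ref{lem5.1}(ii), there are $O(N^{1+\ve})$ choices for $(n_j,n_i,n_{i'})$. After that,
each remaining index $n_{j'}$, $j'\in J$, is determined by (\ref{5.8}) and (\ref{5.4}).
Using (\ref{5.7}) with $H\geq1$ we see that this case contributes
\[
O\big(N^{1/2}N^{s-\rho-2}N^{1+\ve}M^\rho\big)=O(N^{s-1/2+2s\ve})=O(N^{s-\gamma/2})
\]
pairs, which completes the proof.
\end{proof}

Let $R_k^*(F,N)$ be defined as in (\ref{2.1}), but with all indices restricted to
$I_N$.

\begin{proposition}\label{prop5.3}
If $\mu$ satisfies (\ref{2.4}), then for every $F\in C_c^\infty(\bbR^{k-1})$,
\begin{equation}\label{5.9}
\int\Big|R_k^*(F,N)-\int F(y)\,dy\Big|^2d\mu(\al)\ll N^{-\gamma/2}.
\end{equation}
\end{proposition}

\begin{proof}
For $u\in\bbZ^{k-1}$ put $m(u)=(u_1,\dots,u_{k-1},-u_1-\dots-u_{k-1})$. By the Poisson
summation formula,
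\[
R_k^*(F,N)=N^{-k}\sum_{u\in\bbZ^{k-1}}\hat F(u/N)\sum_{n_1,\dots,n_k}
\exp\Big(2\pi i\al\sum_{j\leq k}m_j(u)a_{n_j}\Big),
\]
where the inner sum is over distinct indices from $I_N$. The term $u=0$ equals
$\int F+O(N^{-1/2})$. Since $\hat F$ decays faster than any power, the terms with
$\max_j|u_j|>M/k$ contribute $O(N^{-1})$ uniformly in $\al$.

Expand the square of the sum of the remaining terms and integrate it. The result is
\[
\ll N^{-2k}\sum_{\bn}\sum_m|\hat\mu(m\cdot a_\bn)|.
\]
Here $\bn$ is admissible, and $m=(m(u),-m(u'))$ runs over distinct nonzero integer
vectors in $[-M,M]^s$ which satisfy both equalities in (\ref{5.6}). By Proposition
\ref{prop5.2} the terms with $|m\cdot a_\bn|\leq N^B$ contribute $O(N^{-\gamma/2})$. By
(\ref{2.4}) and (\ref{5.1}) all the others contribute
$O(M^{2k-2}N^{-B\sigma})=O(N^{-4})$.
\end{proof}

\section{Poissonian limits}\label{sec6}

We keep the assumptions of Section \ref{sec5}. Take an integer $q>2/\gamma$ and put
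$N_j=j^q$. The right hand side of (\ref{5.9}) is summable along $N_j$, and so
$R_k^*(F,N_j)\to\int F$ for $\mu$-almost all $\al$. Apply this to a countable set of
functions $F$ which contains, for every ball with integer radius centred at the origin,
a uniformly dense subset of the smooth functions supported in this ball. It follows that
for $\mu$-almost all $\al$ the measures $R_k^*(\cdot,N_j)$ converge vaguely to the
Lebesgue measure. We fix such an $\al$.

Next, we restore the indices outside $I_N$. Let $t>0$ and $N=N_j$, and let $Z$ be the
largest number of indices $n\in I_N$ for which $\al a_n$ lies in one arc of length
$2t/N$. Then
\[
Z(Z-1)\cdots(Z-k+1)\leq NR_k^*([-2t,2t]^{k-1},N)\ll N,
\]
whence $Z\ll N^{1/k}$. Thus any arc of length $4t/N$ contains $\al a_n$ for at most
$2Z+N^{1/(2k)}\ll N^{1/k}$ indices $n\leq N$. If a $k$-tuple is counted by
$R_k([-t,t]^{k-1},N)$, then all its points lie within $2t/N$ of any one of them. So the
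number of such tuples with at least one index outside $I_N$ is
\[
O\big(N^{1/(2k)}N^{(k-1)/k}\big)=o(N).
\]
Hence the measures $R_k(\cdot,N_j)$ also converge vaguely to the Lebesgue measure.

In order to pass to all $N$, let $Q$ be a bounded box. Take a closed, possibly empty, box
$Q^-$ in the interior of $Q$ and a bounded open box $Q^+$ containing the closure of $Q$.
Since $N_{j+1}/N_j\to1$, for large $j$ and $N_j\leq N<N_{j+1}$ we have
$N_j^{-1}Q^-\subset N^{-1}Q\subset N_{j+1}^{-1}Q^+$. Therefore
\[
\frac{N_j}NR_k(Q^-,N_j)\leq R_k(Q,N)\leq\frac{N_{j+1}}NR_k(Q^+,N_{j+1}).
\]
Letting first $N\to\infty$ and then $\operatorname{vol}Q^\pm\to\operatorname{vol}Q$ we
conclude that the $k$-point correlation is Poissonian. If $\theta(k,\kappa,\sigma)$ is
defined as the largest of the thresholds (\ref{5.2}) for the orders $2,\dots,k$, this
proves the first assertion of Theorem \ref{thm2.2}.

The passage from correlations to spacings is standard (cf.\ \cite{KR}, Appendix A). For
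$t>0$ and $n\leq N$ let $Z_n$ be the number of indices $n'\leq N$, $n'\neq n$, such that
$\al(a_{n'}-a_n)\in[0,t/N]+\bbZ$. At most $NR_2(\{0\},N)=o(N)$ of our points coincide
with another one. For each of the remaining points, the arc which follows it is longer
than $t/N$ if and only if $Z_n=0$. Hence
\[
G_N(t)=\frac1N\#\{n\leq N:\ Z_n=0\}+o(1).
\]
Furthermore, for $1\leq i\leq k-1$ and $N>t$,
\[
\frac1N\sum_{n\leq N}Z_n(Z_n-1)\cdots(Z_n-i+1)=R_{i+1}([0,t]^i,N)\to t^i.
\]
By the Bonferroni inequalities all limit points of $G_N(t)$ lie between the two sums
$\sum_{i\leq k-2}(-t)^i/i!$ and $\sum_{i\leq k-1}(-t)^i/i!$. The number $e^{-t}$ lies
between them as well, and (\ref{2.5}) follows.

Finally, under the hypothesis of Theorem \ref{thm2.3} we can apply Theorem \ref{thm2.2}
for every $k$. Discarding a countable union of $\mu$-null sets and letting $k\to\infty$
in (\ref{2.5}) we obtain (\ref{2.6}).
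\qed

\end{document}
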